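\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Information geometry detects the Ma--Trudinger--Wang condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph of an optimal transport map is a statistical manifold, and Wong and Yang showed that its dualistic structure is induced by the pseudo-Riemannian geometry of Kim and McCann. We reverse this relation. A cost satisfies the weak Ma--Trudinger--Wang (MTW) condition at a point if and only if the information-geometric scalar curvatures of the graphs through that point are bounded below. In that case they obey a sharp universal inequality. We classify globally the costs for which equality holds everywhere: they are the solutions $c$ of $\langle F'(q),e^{cA}F(p)\rangle=0$, with $A$ a constant matrix of size $n+2$. The full pseudo-Riemannian curvature at a point is determined by the curvatures of three generic graphs, and never by two. As a consequence we answer two questions of Wong and Yang: if all graphs have constant curvature then the cost has constant cross curvature, and the quadratic and logarithmic costs are the only such costs.
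\end{abstract}

\section{Introduction}

Let $M$ and $M'$ be connected smooth manifolds of dimension $n\ge 2$, and let $c:M\times M'\to\R$ be a smooth cost. Given probability measures $\mu$ on $M$ and $\nu$ on $M'$, the Monge--Kantorovich problem is to minimize $\int c\,d\gamma$ over their couplings $\gamma$. We always assume that $c$ is non-degenerate, that is, its matrix of mixed second derivatives is invertible.

Two geometries are attached to this problem. The first depends only on the cost. It is the metric $h$ of signature $(n,n)$ on $M\times M'$ introduced by Kim and McCann \cite{KM10}, whose curvature contains the Ma--Trudinger--Wang (MTW) tensor $\fS$. Non-negativity of $\fS$ on null pairs, called condition (A3w), is the structural hypothesis on $c$ that governs the regularity of optimal maps \cite{MTW05,TW09,L09}. The second geometry depends on a solution. The graph $G$ of a smooth optimal map carries the $c$-divergence of Pal and Wong \cite{PW18,W18}, and hence a dualistic structure $(g,\nabla,\nabla^*)$ in the sense of information geometry \cite{A16}.

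The main theorem of Wong and Yang \cite[Theorem 1]{WY} says that the first geometry induces the second. The metric $g$ is the restriction of $h$, the dual connections are projections of the Levi-Civita connection of $h$, and their curvatures can be computed from that of $h$. They deduced that constant cross curvature forces every graph to have constant curvature. They asked whether the converse holds, and whether the logarithmic cost is the only example \cite[Remark 6]{WY}. They also wrote $\fS$ as a fourth derivative of the $c$-divergence, and pointed out that this expression is not intrinsic to the dualistic structure. In fact, a single graph cannot decide whether (A3w) holds (Remark~\ref{rem:one}). We show that the family of graphs through a point can.

\subsection{Summary of main results}

Let $\Scal_G$ be the common scalar curvature of $\nabla$ and $\nabla^*$ on a graph $G$. It is an invariant of the statistical manifold, and is in general different from the Riemannian scalar curvature of $g$. Let $\overline{\Scal}$ be the scalar curvature of $h$. Precise definitions are given in Sections~\ref{sec:prelim} and~\ref{sec:recover}.

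\begin{theorem}\label{thm:main}
Let $x\in M\times M'$. Every optimal transport graph $G$ through $x$ satisfies, at $x$,
\begin{equation}\label{eq:identity}
\Scal_G-\frac{n-1}{4(n+1)}\,\overline{\Scal}
=\frac{n(n-1)(n+2)}{n+1}\;\mathbb{E}\,\fS(X,Y^\flat),
\end{equation}
where $\mathbb{E}$ is the average over $g$-orthonormal pairs $(X,Y)$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] The cost satisfies \textup{(A3w)} at $x$.
\item[(ii)] $\inf_G\Scal_G(x)>-\infty$, the infimum being over all graphs through $x$.
\item[(iii)] Every graph through $x$ satisfies
\begin{equation}\label{eq:sharp}
\Scal_G(x)\ \ge\ \frac{n-1}{4(n+1)}\,\overline{\Scal}(x).
\end{equation}
\end{enumerate}
When these hold, equality in \eqref{eq:sharp} for one graph implies that $\fS$ vanishes on all null pairs at $x$, which in turn implies equality for every graph.
\end{theorem}

Logarithmic costs give equality with either sign of $\overline{\Scal}$, so no other coefficient is possible in \eqref{eq:sharp}. The strict condition (A3s) corresponds to a growth rate of $\Scal_G$ (Proposition~\ref{prop:growth}), and the MTW tensor itself is a difference of Ricci curvatures of two graphs (Proposition~\ref{prop:ricci}).

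Three further results complete the picture.
\begin{itemize}
\item A family of graphs through $x$ determines the full curvature of $h$ at $x$ exactly when it has no common principal direction (Theorem~\ref{thm:recover}). The least number of graphs needed is three.
\item Both questions of Wong and Yang have a positive answer, globally and with no topological assumption (Theorem~\ref{thm:converse}). For the averaged notion of sectional curvature that they also consider, the converse is true if and only if $n\ge3$. We describe all exceptions for $n=2$ (Corollary~\ref{cor:scalar}).
\item The costs for which \eqref{eq:sharp} is always an equality are given by one implicit formula involving a square matrix of size $n+2$ (Theorem~\ref{thm:flat}).
\end{itemize}

We now discuss related work. Curvatures of dual connections were expressed through fourth derivatives of a divergence by Eguchi \cite{E92}, and the form we start from is \cite[Lemma 6]{WY}. L\'eger and Vialard \cite{LV} studied the Gauss equation of $G$ for the Levi-Civita connection of $g$, and Khan and Zhang \cite{KZ20} gave a K\"ahler interpretation of $\fS$ for convex costs; see the survey \cite{KZ22}. Weighting $\fS$ by the eigenvalues of $g$ is the mechanism behind the a priori estimates in \cite{MTW05,BLMR}. That a one-sided curvature bound is restrictive in indefinite signature goes back to Kulkarni \cite{K79}. To our knowledge Theorems~\ref{thm:main} and~\ref{thm:recover}, and the converse implications in Theorem~\ref{thm:converse}, are new.

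The two normal forms for $c$ have local precursors in other languages. The metric $h$ is para-K\"ahler, and para-K\"ahler space forms were classified by Gadea and Montesinos Amilibia \cite{GM89}. Vanishing of $\fS$ on null pairs is the Bochner-bi-Lagrangian condition, whose local classification is due to Bryant \cite{B01} and to Cahen and Schwachh\"ofer \cite{CS09}. The latter obtain all such connections locally as reductions by an element of $\mathfrak{sl}(n+2,\R)$. The same condition is the flatness criterion of Hachtroudi \cite{H37} and Chern \cite{C75} for the family of hypersurfaces $z=c(\cdot,q)+t$, and our proof of Theorem~\ref{thm:flat} follows that idea. What we add there is a global formula for the cost itself and its information-geometric characterization. Within optimal transport, the closest result is that of Nguyen \cite{N24}, who found the costs of the form $u(p\cdot q)$ with vanishing MTW tensor.

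\section{Optimal transport graphs and cross curvature}\label{sec:prelim}

We use local coordinates $\xi^i$ on $M$ and $\eta^{\bar j}$ on $M'$, with the summation convention. Subscripts on $c$ denote partial derivatives, and $(c^{\bar j i})$ is the inverse of $(c_{i\bar j})$. The differentials of $c$ in its two arguments are $D_pc$ and $D_qc$.

\subsection{Graphs and their dualistic structures}

\begin{definition}
An \emph{optimal transport graph}, or simply a \emph{graph}, is the graph $G$ of a diffeomorphism $f:U\to U'$ between open subsets of $M$ and $M'$, with $U$ connected, for which there are smooth functions $\varphi$ and $\psi$ such that
\[
\mathbf{D}(p,q):=c(p,q)-\varphi(p)-\psi(q)\ge0\quad\text{on }U\times U',
\]
with equality exactly on $G$. The graph is \emph{entire} if $U=M$.
\end{definition}

By Kantorovich duality, $f$ is an optimal map from $\mu$ to $f_\#\mu$ for every $\mu$ compactly supported in $U$. The function $\mathbf{D}$ is the $c$-divergence. We identify $G$ with $U$. By \cite[Lemma 3]{WY}, the metric and the primal connection $\nabla$ of $G$ are
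\begin{equation}\label{eq:structure}
g_{ij}=c_{ij}-\varphi_{ij}=-c_{i\bar m}\,\partial_jf^{\bar m},\qquad
\Gamma_{ij}^k=c_{ij\bar m}c^{\bar mk},
\end{equation}
evaluated at $(p,f(p))$. With the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the curvature of the dual connection is given by
\begin{equation}\label{eq:dual}
g(R^*(X,Y)Z,W)=-g(R(X,Y)W,Z).
\end{equation}

\begin{lemma}\label{lem:exist}
Let $x=(p_0,q_0)\in M\times M'$, and let $g$ be an inner product on $T_{p_0}M$.
\begin{enumerate}
\item[(i)] Let $\varphi$ be smooth near $p_0$, and suppose that $c(\cdot,q_0)-\varphi$ has a critical point at $p_0$ with Hessian $g$. Then $\varphi$ is the potential of a graph through $x$ with metric $g$ at $x$.
\item[(ii)] Suppose that $M$ is relatively compact and open in a manifold $\tilde M$, that $c$ extends smoothly to $\tilde M\times M'$, and that $p\mapsto D_qc(p,q)$ is injective on $M$ for each $q$. Then for small $\varepsilon>0$ there is an entire graph through $x$ with metric $\varepsilon g$ at $x$.
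\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equation $D_pc(p,f(p))=d\varphi(p)$ defines $f$ near $p_0$, with $f(p_0)=q_0$. Differentiating it shows that $df$ is invertible at $p_0$. Choose a coordinate ball $U$ on which $f$ is a diffeomorphism, so small that $(c_{ij}-\varphi_{ij})$ is positive definite on $U\times f(U)$. For $q\in f(U)$, the function $c(\cdot,q)-\varphi$ is strictly convex on $U$ and critical at $f^{-1}(q)$. Let $\psi(q)$ be its minimum.

(ii) Center the coordinates $\eta$ at $q_0$. On a closed coordinate ball put
\[
\psi(\eta)=c(p_0,\eta)-\frac{1}{2\varepsilon}\beta_{\bar j\bar k}\eta^{\bar j}\eta^{\bar k},
\]
with $\beta$ positive definite. For small $\varepsilon$ and all $p\in M$, the function $c(p,\cdot)-\psi$ has positive definite Hessian, and is larger on the boundary than at the center. So it has a unique minimum point $f(p)$, which is interior and depends smoothly on $p$. Call the minimum value $\varphi(p)$. The identity $D_qc(p,f(p))=d\psi(f(p))$ shows that $f$ is injective, and its derivative shows that $df$ is invertible. Finally $f(p_0)=q_0$, and the metric at $x$ is $\varepsilon c_{i\bar j}\beta^{\bar j\bar k}c_{l\bar k}$. This is $\varepsilon g$ for a suitable $\beta$.
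\end{proof}

\begin{remark}
The paper \cite{WY} works with entire graphs, whose existence it assumes. The proofs of Theorems~\ref{thm:main}--\ref{thm:flat} need to prescribe the metric at a point only up to a positive factor. Under the hypotheses of Lemma~\ref{lem:exist}(ii), these theorems therefore remain true if only entire graphs are admitted.
\end{remark}

\subsection{The cross curvature tensor}

Put $\zeta=D_pc(p,q)$. By non-degeneracy, $q\mapsto\zeta$ is a local diffeomorphism for each $p$, so $(\xi,\zeta)$ are local coordinates on $M\times M'$. Write $c_{ij}=Q_{ij}(\xi,\zeta)$. Since $\partial/\partial\zeta_k=c^{\bar mk}\partial_{\bar m}$, the function $\Gamma_{ij}^k=c_{ij\bar m}c^{\bar mk}$ on $M\times M'$ equals $\partial Q_{ij}/\partial\zeta_k$. Define
\begin{equation}\label{eq:S}
S_{ij}^{kl}=-\frac{\partial^2Q_{ij}}{\partial\zeta_k\,\partial\zeta_l}.
\end{equation}
A change of the coordinates $\xi$ alters the tensorial transformation rule of $Q$ only by a term linear in $\zeta$. Hence $S$ is a tensor on $V=T_pM$. We write it as $S(X,Y;\theta,\omega)$, where $X,Y\in V$ and $\theta,\omega\in V^*$. It is symmetric in each pair. The \emph{MTW tensor} is
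\[
\fS(X,\theta)=S(X,X;\theta,\theta).
\]
A pair $(X,\theta)$ is \emph{null} if $\theta(X)=0$. Condition (A3w) holds at $x$ if $\fS\ge0$ on null pairs, and (A3s) holds if the inequality is strict for $X\neq0$, $\theta\neq0$. We call $c$ \emph{MTW-flat} at $x$ if $\fS=0$ on null pairs.

The Kim--McCann metric is $h=-c_{i\bar j}\,d\xi^id\eta^{\bar j}$. Identify $\bar v\in T_qM'$ with the covector $-c_{i\bar j}\bar v^{\bar j}d\xi^i$. Then $T_x(M\times M')=V\oplus V^*$, both summands are totally isotropic, and $h(X,\theta)=\frac12\theta(X)$. By \eqref{eq:structure}, for a graph through $x$ the vector $df(X)$ is identified with $X^\flat=g(X,\cdot)$.

The only non-zero Christoffel symbols of $h$ are $\Gamma_{ij}^k$ and their analogues on $M'$ \cite[Lemma 4.1]{KM10}. For fixed $q$, the connection $\Gamma(\cdot,q)$ on $M$ is flat, because the functions $c_{\bar m}(\cdot,q)$ are local affine coordinates for it. The same holds on $M'$. The curvature $\bar R$ of $h$ is therefore determined, through its symmetries, by
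\[
\bar R(X,Y)=0,\qquad \bar R(\theta,\omega)=0,\qquad \bar R(\theta,X)Y=S(X,Y;\theta,\cdot).
\]
In particular $\fS(X,\theta)=2h(\bar R(X,\theta)\theta,X)$, which is the normalization of \cite{WY}. The Ricci tensor of $h$ satisfies $\overline{\Ric}(\theta,Y)=-S_{ij}^{ik}Y^j\theta_k$, and so
\begin{equation}\label{eq:ambient}
\overline{\Scal}=-4\sigma,\qquad\text{where }\sigma=S_{ij}^{ij}.
\end{equation}
In the terminology of \cite{WY}, the cost has \emph{constant cross curvature} $-4\alpha$ if $\fS(X,\theta)=2\alpha\,\theta(X)^2$ for all $X$ and $\theta$. Equivalently $S=S_\alpha$, where
\[
S_\alpha(X,Y;\theta,\omega)=\alpha\big(\theta(X)\omega(Y)+\theta(Y)\omega(X)\big).
\]

\begin{lemma}\label{lem:divide}
The polynomial $s(X,\theta)=\theta(X)$ on $V\times V^*$ is prime, and it divides every polynomial that vanishes on null pairs. In particular, $c$ is MTW-flat at $x$ if and only if
\begin{equation}\label{eq:P}
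\fS(X,\theta)=\theta(X)\,\theta(PX)
\end{equation}
for an endomorphism $P$ of $V$. In that case, for any basis $(e_i)$ with dual basis $(e^i)$,
\begin{equation}\label{eq:Pmixed}
S(e_i,e_j;e^i,e^j)=\tfrac14\big(e^i(Pe_i)+e^j(Pe_j)\big)\qquad(i\ne j,\text{ no summation}).
\end{equation}
\end{lemma}

\begin{proof}
The quadratic form $s$ has rank $2n\ge4$, so it is irreducible. Let $T$ vanish on null pairs. Division with respect to $\theta_1$ gives $(X^1)^kT=sT_1+T_2$, with $T_2$ independent of $\theta_1$. Then $T_2$ vanishes wherever $X^1\ne0$, so $T_2=0$ and $s$ divides $T$. Formula \eqref{eq:Pmixed} follows by polarizing \eqref{eq:P}.
\end{proof}

\section{Recovering the pseudo-Riemannian curvature}\label{sec:recover}

In this section $x=(p,q)$ is fixed, and all graphs pass through $x$. Their metrics and curvatures at $x$ are tensors on the same space $V=T_pM$.

\subsection{Curvature tensors}

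For a graph $G$ put $K_G(X,Y;Z,W)=S(X,Y;Z^\flat,W^\flat)$. The next lemma is \cite[Lemma 6]{WY} in our notation.

\begin{lemma}\label{lem:curv}
The primal curvature of $G$ is given by
\begin{equation}\label{eq:curv}
g(R(X,Y)Z,W)=K_G(Y,Z;X,W)-K_G(X,Z;Y,W).
\end{equation}
\end{lemma}

\begin{proof}
Compute the curvature of $\Gamma_{ij}^k(\xi,f(\xi))$. The terms in which $f$ is not differentiated form the curvature of the flat connection $\Gamma(\cdot,q)$. What remains is
\[
R_{ijk}{}^l=\partial_if^{\bar m}\,\partial_{\bar m}\Gamma_{jk}^l-\partial_jf^{\bar m}\,\partial_{\bar m}\Gamma_{ik}^l .
\]
Now use $\partial_{\bar m}\Gamma_{jk}^l=-c_{r\bar m}S_{jk}^{rl}$ and \eqref{eq:structure}.
\end{proof}

Thus $R=0$ at $x$ exactly when $K_G$ is totally symmetric. One graph does not see the totally symmetric part of $K_G$, and this part can change the sign of $\fS$.

\begin{remark}\label{rem:one}
Replace $c$ by $c+t\mathbf{D}^2$ near $x$. A small piece of $G$ is still a graph, and its dualistic structure is unchanged, since $\mathbf{D}^2$ vanishes to fourth order on $G$. Expanding $\mathbf{D}^2$ at $x$ shows that $\fS(X,Y^\flat)$ changes by $-t\big(2|X|^2|Y|^2+4g(X,Y)^2\big)$. So the same statistical manifold arises locally from a cost satisfying (A3s) and from a cost violating (A3w).
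\end{remark}

\begin{definition}
A non-zero vector $X\in V$ is a \emph{common principal direction} of a family $\mathcal{G}$ of graphs through $x$ if the vectors $df_G(X)$, $G\in\mathcal{G}$, are all parallel.
\end{definition}

Fix $G_0\in\mathcal{G}$, with metric $g_0$, and put $L_G=g_0^{-1}g_G$. These operators are $g_0$-self-adjoint and positive. A common principal direction is the same as a common eigenvector of the $L_G$. Two graphs always have one. Three graphs with generic metrics have none, because $n\ge2$.

\begin{theorem}\label{thm:recover}
Let $\mathcal{G}$ be a non-empty family of graphs through $x$. Consider the linear map $S\mapsto(R_G)_{G\in\mathcal{G}}$ defined by \eqref{eq:curv} on $\mathrm{Sym}^2V^*\otimes\mathrm{Sym}^2V$. It is injective if and only if $\mathcal{G}$ has no common principal direction. In particular, the metrics and curvatures of three generic graphs determine $\bar R$ at $x$, and those of two graphs do not.
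\end{theorem}

\begin{proof}
Let $X$ be a common principal direction and $\theta=g_0(X,\cdot)$. For the non-zero tensor $S=\theta\otimes\theta\otimes X\otimes X$, each $K_G$ is a multiple of $\theta^{\otimes4}$. So $S$ is in the kernel. Note that every tensor in $\mathrm{Sym}^2V^*\otimes\mathrm{Sym}^2V$ can be added to the cross curvature at $x$, without changing the $3$-jet of $c$, by adding a biquadratic polynomial to $c$.

Conversely, let $S\ne0$ be in the kernel. Then $K=K_{G_0}$ is totally symmetric, and so is $K_G(X,Y;Z,W)=K(X,Y,LZ,LW)$ for each $L=L_G$. Exchanging $Y$ and $Z$, and using that $L$ is invertible, we obtain
\[
K(X,Y,LZ,W)=K(X,LY,Z,W).
\]
So $L$ can be moved from any slot of $K$ to any other. In other words, it belongs to the center of the form $K$ in the sense of Harrison \cite{H75}, and we use the usual argument for commutativity of the center. The subspace $N=\{X:K(X,\cdot,\cdot,\cdot)=0\}$ is invariant under every $L_G$. For two such operators $L$ and $L'$,
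\[
K(LL'X,Y,Z,W)=K(X,LY,L'Z,W)=K(L'LX,Y,Z,W),
\]
so $[L,L']$ takes values in $N$. The $g_0$-orthogonal complement $N^\perp$ is non-zero, and it is invariant by self-adjointness. Hence the $L_G$ commute on $N^\perp$, and they have a common eigenvector there.
\end{proof}

\subsection{Ricci and scalar curvatures}

Let $\Ric_G(Y,Z)$ be the trace of $X\mapsto R(X,Y)Z$, and let $\Scal_G$ be the $g$-trace of $\Ric_G$. By \eqref{eq:dual}, the dual connection has the same scalar curvature. Contracting \eqref{eq:curv} gives
\begin{align}
\Ric_G(Y,Y)&=S_{ij}^{kl}Y^iY^jg_{kl}+\overline{\Ric}(Y^\flat,Y),\label{eq:ric}\\
\Scal_G&=S_{ij}^{kl}g^{ij}g_{kl}-\sigma.\label{eq:scal}
\end{align}
The first formula expresses the MTW tensor through dualistic structures alone.

\begin{proposition}\label{prop:ricci}
Let $(Y,\theta)$ be a null pair. If the metrics of two graphs satisfy $g_1=g_0+t\,\theta\otimes\theta$ at $x$, then
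\[
\Ric_{G_1}(Y,Y)-\Ric_{G_0}(Y,Y)=t\,\fS(Y,\theta).
\]
Consequently, \textup{(A3w)} holds at $x$ if and only if $\Ric_{G_1}(Y,Y)\ge\Ric_{G_0}(Y,Y)$ whenever $g_1\ge g_0$ and $g_1(Y,Y)=g_0(Y,Y)$.
\end{proposition}

\begin{proof}
The covector $Y^\flat$ is the same for both metrics, so the last term of \eqref{eq:ric} cancels. For the second statement, note that a positive semidefinite form vanishing at $Y$ is a sum of terms $\theta\otimes\theta$ with $\theta(Y)=0$.
\end{proof}

Fix an auxiliary inner product $g_0$ on $V$, and measure the distortion of $g$ by
\[
\tau(g)=\tr(g_0^{-1}g)\,\tr(g^{-1}g_0).
\]
Let $m_-$ and $m_+$ be the minimum and maximum of $\fS$ over null pairs of $g_0$-unit length.

\begin{proposition}\label{prop:growth}
There is a constant $C$ such that all graphs through $x$ satisfy
\begin{equation}\label{eq:twosided}
m_-\tau(g)-C\le\Scal_G\le m_+\tau(g)+C.
\end{equation}
Moreover,
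\[
\liminf_{\tau(g)\to\infty}\frac{\Scal_G}{\tau(g)}=m_-,\qquad
\limsup_{\tau(g)\to\infty}\frac{\Scal_G}{\tau(g)}=m_+.
\]
In particular, \textup{(A3s)} holds at $x$ if and only if $\Scal_G\ge\delta\tau(g)-C'$ for some constants $\delta>0$ and $C'$. The cost is MTW-flat at $x$ if and only if $\Scal_G(x)$ is bounded as $G$ varies.
\end{proposition}

\begin{proof}
Choose a $g_0$-orthonormal basis $(e_i)$ in which $g=\diag(l_1,\dots,l_n)$. By \eqref{eq:scal},
\[
\Scal_G=\sum_{i\ne j}\frac{l_j}{l_i}\,\fS(e_i,e^j)+\sum_i\fS(e_i,e^i)-\sigma,
\qquad \tau(g)=\sum_{i\ne j}\frac{l_j}{l_i}+n.
\]
The pairs $(e_i,e^j)$ with $i\neq j$ are null, and the remaining terms are bounded independently of $g$. This proves \eqref{eq:twosided}.

Any null pair of unit length is $(e_1,e^2)$ for some $g_0$-orthonormal basis. By Lemma~\ref{lem:exist} there are graphs with $l_1=1/t$, $l_2=t$ and all other $l_i=1$. As $t\to\infty$ they have $\tau(g)=t^2+O(t)$ and $\Scal_G=t^2\fS(e_1,e^2)+O(t)$. Choosing extremal pairs gives the two limits.
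\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work in a $g$-orthonormal basis. For a uniformly distributed orthonormal pair $(X,Y)$,
\[
\mathbb{E}\,[X^iX^jY^kY^l]=\frac{(n+1)\delta^{ij}\delta^{kl}-\delta^{ik}\delta^{jl}-\delta^{il}\delta^{jk}}{n(n-1)(n+2)}.
\]
Indeed, $O(n)$-invariance leaves two free coefficients, and these are fixed by $|X|^2|Y|^2=1$ and $g(X,Y)^2=0$. Contracting with $S$ and using \eqref{eq:scal}, we get
\[
n(n-1)(n+2)\,\mathbb{E}\,\fS(X,Y^\flat)=(n+1)(\Scal_G+\sigma)-2\sigma=(n+1)\Scal_G+(n-1)\sigma.
\]
By \eqref{eq:ambient} this is \eqref{eq:identity}.

The pairs $(X,Y^\flat)$ are null, so (i) implies (iii). Clearly (iii) implies (ii). If (i) fails then $m_-<0$, and (ii) fails by Proposition~\ref{prop:growth}.

Assume (i), and suppose that \eqref{eq:sharp} is an equality for one graph. The non-negative continuous function $\fS(X,Y^\flat)$ has mean zero, so it vanishes identically. Every null pair with non-zero entries is obtained by rescaling some $(X,Y^\flat)$. Hence $c$ is MTW-flat at $x$, and \eqref{eq:identity} gives equality for all graphs.
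\end{proof}

We record the value of $\Scal_G$ in the MTW-flat case. Summing \eqref{eq:curv} over a $g$-orthonormal basis and using \eqref{eq:Pmixed} gives
\begin{equation}\label{eq:trP}
\Scal_G=-\sum_{i\ne j}S(e_i,e_j;e^i,e^j)=-\frac{n-1}{2}\tr P.
\end{equation}
For $S=S_\alpha$ this reads $\Scal_G=-n(n-1)\alpha$, while $\overline{\Scal}=-4n(n+1)\alpha$.

\section{Costs with constant sectional curvature}\label{sec:constant}

Following \cite{WY}, a graph has \emph{constant information-geometric curvature} $\lambda$ if
\begin{equation}\label{eq:const}
g(R(X,Y)Y,X)=g(R^*(X,Y)Y,X)=\lambda\big(g(X,X)g(Y,Y)-g(X,Y)^2\big)
\end{equation}
for all tangent vectors $X$ and $Y$. It has \emph{constant averaged curvature} $\lambda$ if the mean of the first two expressions equals the third. By \cite[Theorem 4]{WY}, the latter says that all planes tangent to $G$ have $h$-sectional curvature $\lambda$. A graph is \emph{conjugate symmetric} if $R=R^*$.

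\begin{theorem}\label{thm:converse}
The following are equivalent.
\begin{enumerate}
\item[(a)] The cost has constant cross curvature $-4\alpha$ for some $\alpha\in\R$.
\item[(b)] Every graph has constant information-geometric curvature.
\item[(c)] Through each point $x$ there is a non-empty family of graphs with no common principal direction, each of which satisfies \eqref{eq:const} at $x$ for some $\lambda$.
\item[(d)] Every graph is conjugate symmetric.
\item[(e)] There are $\alpha\in\R$, local diffeomorphisms $a:M\to\R^n$ and $b:M'\to\R^n$, and smooth functions $\varphi_0,\psi_0$ such that, on all of $M\times M'$,
\begin{equation}\label{eq:log}
c(p,q)=\frac1\alpha\log\big(1+\alpha\,a(p)\cdot b(q)\big)+\varphi_0(p)+\psi_0(q).
\end{equation}
For $\alpha=0$ the first term means $a(p)\cdot b(q)$.
\end{enumerate}
If $n\ge3$, they are also equivalent to:
\begin{enumerate}
\item[(f)] Every graph has constant averaged curvature.
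\end{enumerate}
The parameter $\alpha$ is the same in \textup{(a)} and \textup{(e)}, and every graph then has curvature $-\alpha$.
\end{theorem}

The case $\alpha=0$ is the quadratic cost $\frac12|a(p)+b(q)|^2$, up to terms in one variable. The implications (e)$\Rightarrow$(a)$\Rightarrow$(b) are in \cite{WY}. The implications (b)$\Rightarrow$(a) and (a)$\Rightarrow$(e) answer the two questions raised there. We begin with a lemma of Schur type. Below, $\partial_\theta$ is the derivative with respect to $\zeta$ in the direction $\theta$.

\begin{lemma}\label{lem:schur}
If $S=S_{\alpha(x)}$ at every point $x$, then $\alpha$ is constant.
\end{lemma}

\begin{proof}
The function $\alpha$ is a multiple of $\sigma$, so it is smooth. We have $\partial_\theta\partial_\omega Q(X,X)=-2\alpha\,\theta(X)\omega(X)$. Computing $\partial_\theta^2\partial_\omega Q(X,X)$ in two ways gives
\[
\theta(X)^2\,\partial_\omega\alpha=\theta(X)\,\omega(X)\,\partial_\theta\alpha.
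\]
Given $\omega$, choose $X$ and $\theta$ with $\omega(X)=0$ and $\theta(X)=1$, which is possible since $n\geq2$. Then $\partial_\omega\alpha=0$, so $\alpha$ does not depend on $q$. The hypothesis can be written as $h(\bar R(X,\theta)\theta,X)=4\alpha\,h(X,\theta)^2$, which is symmetric in $M$ and $M'$. So $\alpha$ does not depend on $p$ either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For $S=S_\alpha$, formula \eqref{eq:curv} gives
\[
R(X,Y)Z=R^*(X,Y)Z=-\alpha\big(g(Y,Z)X-g(X,Z)Y\big).
\]
So (a) implies (b), (d) and (f). By Lemma~\ref{lem:exist}, (b) implies (c).

\smallskip\noindent\emph{(c)$\Rightarrow$(a).}
Fix $x$, and let $G$ satisfy \eqref{eq:const} at $x$ with constant $\lambda$. Let $K'$ and $R'$ be the tensors built from $S'=S-S_{-\lambda}$ and the metric of $G$. We claim that $R'=0$. By \eqref{eq:const},
\[
K'(Y,Y;X,X)=K'(X,Y;X,Y).
\]
The right side is symmetric in $X$ and $Y$, so polarization shows that $K'$ is symmetric under exchange of its two pairs. By \eqref{eq:curv}, $g(R'(X,Y)Z,W)$ is then skew in $Z$ and $W$. It also satisfies the first Bianchi identity. Thus it is an algebraic curvature tensor with zero sectional curvature, and it vanishes.

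Next let $G_0$ and $G_1$ be two members of the family, with constants $\lambda_0$ and $\lambda_1$. Take $S'=S-S_{-\lambda_0}$. The tensor $K'$ built with $g_0$ is totally symmetric. Let $e_1,e_2$ be $g_0$-orthonormal eigenvectors of $g_0^{-1}g_1$, with eigenvalues $l_1,l_2>0$, and put $k=K'(e_1,e_1,e_2,e_2)$. Condition \eqref{eq:const} for $G_1$, applied to $(e_1,e_2)$ and to $(e_2,e_1)$, gives
\[
k\,(l_1^2-l_1l_2)=(\lambda_1-\lambda_0)\,l_1l_2=k\,(l_2^2-l_1l_2).
\]
Hence $(\lambda_1-\lambda_0)l_2=k(l_1-l_2)=-(\lambda_1-\lambda_0)l_1$, and so $\lambda_1=\lambda_0$. Therefore $S-S_{-\lambda_0}$ lies in the kernel of the map in Theorem~\ref{thm:recover}, and it vanishes. Lemma~\ref{lem:schur} gives (a).

\smallskip\noindent\emph{(d)$\Rightarrow$(a).}
By \eqref{eq:dual} and \eqref{eq:curv}, $\fS(X,Y^\flat)=\fS(Y,X^\flat)$ for every inner product $g$ on $V$. Take any basis and $g=\diag(1,t,1,\dots,1)$. Then $t^2\fS(e_1,e^2)=\fS(e_2,e^1)$ for all $t>0$, so $\fS(e_1,e^2)=0$. Thus \eqref{eq:P} holds, and the identity becomes
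\[
g(X,Y)\big(g(PX,Y)-g(X,PY)\big)=0.
\]
So $P$ is self-adjoint for every inner product, and is therefore scalar. Apply Lemma~\ref{lem:schur}.

\smallskip\noindent\emph{(f)$\Rightarrow$(a) when $n\ge3$.}
Take any basis, and a metric for which $e_1,te_2,e_3,\dots,e_n$ are orthonormal. The averaged curvature of the plane spanned by $e_1$ and $e_2$ is
\[
\tfrac12\big(t^{-2}\fS(e_1,e^2)+t^2\fS(e_2,e^1)\big)-S(e_1,e_2;e^1,e^2).
\]
It equals the averaged curvature of the plane spanned by $e_1$ and $e_3$, which does not depend on $t$. Hence $\fS(e_1,e^2)=0$, and \eqref{eq:P} holds. By \eqref{eq:Pmixed}, the equality of the two curvatures now reads $e^2(Pe_2)=e^3(Pe_3)$. So the diagonal entries of $P$ are equal in every basis, and $P$ is scalar. Apply Lemma~\ref{lem:schur}.

\smallskip\noindent\emph{(a)$\Rightarrow$(e).}
Fix $(p_0,q_0)$. Adding functions of one variable does not change $h$, so we may assume $c(\cdot,q_0)=0$ and $c(p_0,\cdot)=0$. By \eqref{eq:S}, $Q_{ij}+\alpha\zeta_i\zeta_j$ is locally an affine function of $\zeta$. Since $M'$ is connected, it is the same affine function for all $q$. At $q_0$ we have $\zeta=0$ and $Q=0$. Therefore
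\[
c_{ij}+\alpha c_ic_j=\Gamma_{ij}^k(\cdot,q_0)\,c_k .
\]
Put $u=(e^{\alpha c}-1)/\alpha$, or $u=c$ if $\alpha=0$. Then $u_{ij}=\Gamma_{ij}^k(\cdot,q_0)u_k$. So each $u(\cdot,q)$ belongs to the vector space $E$ of functions on $M$ that vanish at $p_0$ and whose differential is parallel for the connection $\Gamma(\cdot,q_0)$.

Since $M$ is connected, the map $E\to T^*_{p_0}M$, $w\mapsto dw(p_0)$, is injective. It sends $u(\cdot,q)$ to $b(q):=D_pc(p_0,q)$. As $b$ is a local diffeomorphism, the map is also onto. Let $a^i\in E$ satisfy $da^i(p_0)=d\xi^i$. Then $u(p,q)=a^i(p)b_i(q)$, which is \eqref{eq:log}. The parallel forms $da^i$ are independent everywhere, so $a$ is a local diffeomorphism.

\smallskip\noindent\emph{(e)$\Rightarrow$(a).}
Drop $\varphi_0$ and $\psi_0$, and use $a$ as local coordinates. Then $Q_{ij}=-\alpha\zeta_i\zeta_j$, so $S=S_\alpha$.
\end{proof}

The next two examples show that neither the hypothesis on principal directions in (c) nor the restriction $n\ge3$ in (f) can be dropped.

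\begin{example}
Let $c=\sum_i\log(1+p^iq^i)$ on $(0,\infty)^n\times(0,\infty)^n$. Products of one-dimensional graphs are dually flat, and infinitely many of them pass through each point. However, $\fS(X,\theta)=2\sum_i(\theta_iX^i)^2$, so the cross curvature is not constant.
\end{example}

\begin{example}\label{ex:two}
Let $n=2$ and $c=\log(1+p^1q^1)-\log(1-p^2q^2)$ on $(0,1)^2\times(0,1)^2$. Then
\[
\fS(X,\theta)=2(\theta_1X^1)^2-2(\theta_2X^2)^2,
\]
which is \eqref{eq:P} with $P=\diag(2,-2)$. In dimension two the averaged curvature is $\frac12\Scal_G$, so by \eqref{eq:trP} it vanishes on every graph. The cross curvature is not constant.
\end{example}

\section{Costs with vanishing MTW tensor}\label{sec:flat}

We now determine the equality case of Theorem~\ref{thm:main}. We write $\langle\cdot,\cdot\rangle$ for the pairing between $(\R^{n+2})^*$ and $\R^{n+2}$.

\begin{theorem}\label{thm:flat}
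The following are equivalent.
\begin{enumerate}
\item[(a)] Equality holds in \eqref{eq:sharp} at every point of every graph.
\item[(b)] At each point $x$, the numbers $\Scal_G(x)$ are bounded as $G$ varies.
\item[(c)] The cost is MTW-flat everywhere.
\item[(d)] There are a trace-free real matrix $A$ of size $n+2$ and smooth maps $F:M\to\R^{n+2}$, $F':M'\to(\R^{n+2})^*$ such that, on all of $M\times M'$,
\begin{equation}\label{eq:implicit}
\big\langle F'(q),e^{c(p,q)A}F(p)\big\rangle=0,\qquad
\big\langle F'(q),Ae^{c(p,q)A}F(p)\big\rangle\ne0.
\end{equation}
\end{enumerate}
The cost determines $A$ up to conjugation, and every non-zero trace-free matrix arises from some non-degenerate cost. Moreover,
\begin{equation}\label{eq:scalA}
\Scal_G=-(n-1)(n+2)\,\frac{\langle F',A^2e^{cA}F\rangle}{\langle F',Ae^{cA}F\rangle}.
\end{equation}
\end{theorem}

Adding a multiple of the identity to $A$ does not affect \eqref{eq:implicit}, so in examples we do not normalize the trace. Reparameterizing $M$ and $M'$, or adding functions of one variable to $c$, changes only $F$ and $F'$.

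\begin{example}
The costs \eqref{eq:log} correspond to matrices of rank one. Nguyen's costs \cite{N24} are defined by $p\cdot q=s(c)$, where $s$ solves a second order linear equation with constant coefficients. They correspond to $A=0_n\oplus B$, with $B$ a $2\times2$ matrix. For an example outside these families, take $\lambda_0,\dots,\lambda_n>0$ and define $c$ on $(0,\infty)^n\times(0,\infty)^n$ as the unique solution of
\[
e^{-\lambda_0c}+\sum_{k=1}^ne^{-\lambda_kc}\,p^kq^k=1.
\]
Here $A=\diag(0,-\lambda_0,\dots,-\lambda_n)$, $F=(1,1,p)$ and $F'=(-1,1,q)$. In the coordinates $\log p^k$ and $\log q^k$ we have $c_i=w_i/\sum_{k=0}^n\lambda_kw_k$, where $w_0,\dots,w_n$ are the terms on the left. From $\zeta$ one recovers smoothly $w$, then $c$, then $q$, so $c$ is non-degenerate. Equal weights give a logarithmic cost. For distinct weights $A$ has simple spectrum, and so $c$ is not equivalent to any of the preceding costs.
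\end{example}

\subsection{Projective structure}

We use two classical facts \cite{W21,E27}. First, a torsion-free connection in dimension $m\ge3$ whose projective Weyl tensor vanishes admits local charts in which its geodesics are straight lines. Second, a diffeomorphism between connected open subsets of $\RP^m$, $m\ge2$, that locally takes lines to lines is the restriction of a projective transformation. Recall that the projective Weyl tensor $\mathcal{W}(u,v)w$ differs from the curvature $R(u,v)w$ by a combination of $u$, $v$ and $w$. It is totally trace-free and satisfies the first Bianchi identity.

The following is a version of the classical axiom of planes. We include a proof.

\begin{lemma}\label{lem:planes}
Let $\mathcal{H}$ be a family of hypersurfaces in a manifold of dimension $m\ge3$. Suppose that at each point their tangent hyperplanes fill a set with non-empty interior. Then every torsion-free connection for which all members of $\mathcal{H}$ are totally geodesic has $\mathcal{W}=0$. Any two such connections have the same unparameterized geodesics.
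\end{lemma}

\begin{proof}
Fix a point. For an open set of covectors $\ell$ we have $\ell(R(u,v)v)=0$ whenever $\ell(u)=\ell(v)=0$. This is a polynomial condition on $\ell$, so it holds for all $\ell$. Hence $R(u,v)v$ lies in the span of $u$ and $v$, and so does $\mathcal{W}(u,v)v$.

For $v\ne0$, the map $u\mapsto\mathcal{W}(u,v)v$ annihilates $v$ and induces a scalar operator modulo $v$. Its trace is zero, so this scalar is zero. Thus $\mathcal{W}(u,v)v=\beta(u,v)v$ for a bilinear form $\beta$. Polarizing gives
\[
\mathcal{W}(u,v)w+\mathcal{W}(u,w)v=\beta(u,v)w+\beta(u,w)v,
\]
and the trace in $w$ yields $(m+1)\beta=0$. So $\mathcal{W}$ is totally skew, and it vanishes by the Bianchi identity.

Let $\Delta$ be the difference of two such connections. Then $\ell(\Delta(v,v))=0$ whenever $\ell(v)=0$, first for an open set of $\ell$ and then for all $\ell$. So $\Delta(v,v)$ is a multiple of $v$.
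\end{proof}

We apply the lemma in $M\times\R$, to the hypersurfaces
\[
H_{q,t}=\{(p,z):z=c(p,q)+t\},\qquad (q,t)\in M'\times\R.
\]
They satisfy its hypothesis because $c$ is non-degenerate. Call a local diffeomorphism from an open subset of $M\times\R$ to $\RP^{n+1}$ a \emph{straightening} if it maps each $H_{q,t}$ locally into hyperplanes. Applying the last assertion of Lemma~\ref{lem:planes} to pullbacks of flat connections, we see that two straightenings on a connected open set differ by a unique projective transformation.

\begin{lemma}\label{lem:straight}
If $c$ is MTW-flat everywhere, then there is a straightening defined on all of $M\times\R$.
\end{lemma}

\begin{proof}
\emph{Step 1: $Q$ is cubic in $\zeta$.}
Fix a chart $U$ of $M$. Put $T_k(X,\theta)=\partial_\theta^kQ(X,X)$. For each $(\xi,\zeta)$ this is a polynomial of degree $2$ in $X$ and $k$ in $\theta$. We claim that $s^{k-1}$ divides $T_k$ for all $k\ge2$, where $s=\theta(X)$. The case $k=2$ is Lemma~\ref{lem:divide}.

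Assume the claim for $k$. Divisibility is a linear condition, so $s^{k-1}$ divides $\partial_\omega T_k$ for each $\omega$. But $(k+1)\partial_\omega T_k$ is the derivative of $T_{k+1}(X,\theta)$ with respect to $\theta$ in the direction $\omega$. By Euler's identity, $T_{k+1}=s^{k-1}T'$ for some polynomial $T'$. Differentiating this in $\theta$ shows that $s$ divides $(k-1)\omega(X)T'$. Since $s$ is prime, it divides $T'$, and the claim follows.

As $T_4$ has degree $2$ in $X$ and is divisible by $s^3$, it vanishes. So $Q$ is locally a cubic polynomial in $\zeta$. Since $M'$ is connected, it is the same polynomial for all $q$. The divisibility properties then hold for all values of $\zeta$, in particular for $\zeta=0$. Taylor expansion at $\zeta=0$ gives
\begin{equation}\label{eq:cubic}
Q(X,X)=Q_0(X,X)+\zeta_k\Big(Q_1^k(X,X)+\zeta(X)\,Q_2^k(X)+\zeta(X)^2Q_3^k\Big),
\end{equation}
with coefficients that are smooth functions on $U$.

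\smallskip\noindent\emph{Step 2: local straightenings.}
On $U\times\R$ define a torsion-free connection by giving its Christoffel symbols as quadratic forms in $v=(X,r)$:
\[
\hat\Gamma^k(v,v)=Q_1^k(X,X)+r\,Q_2^k(X)+r^2Q_3^k,\qquad \hat\Gamma^z(v,v)=-Q_0(X,X).
\]
The Hessian of $z-c(\cdot,q)$ for this connection is
\[
v\mapsto-Q(X,X)-\hat\Gamma^z(v,v)+\zeta_k\hat\Gamma^k(v,v).
\]
By \eqref{eq:cubic} it vanishes when $r=\zeta(X)$, that is, when $v$ is tangent to a level set. So every $H_{q,t}$ is totally geodesic. Since $n+1\ge3$, Lemma~\ref{lem:planes} and Weyl's theorem provide a straightening near each point.

\smallskip\noindent\emph{Step 3: there is no monodromy.}
Local straightenings differ by projective transformations. So they can be continued to a straightening $\Phi$ on $\tilde M\times\R$, where $\tilde M$ is the universal cover of $M$. Each deck transformation $\gamma$ satisfies $\Phi\circ\gamma=E_\gamma\circ\Phi$ for a projective transformation $E_\gamma$. The full preimage of $H_{q,t}$ is a graph over $\tilde M$, so it is connected. Hence $\Phi$ maps it into a single hyperplane $\Pi(q,t)$. This preimage is invariant under $\gamma$, so $E_\gamma$ fixes $\Pi(q,t)$.

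The map $\Pi$ is smooth. Fix $p_0\in M$. By the implicit function theorem, the $1$-jet $\big(c(p_0,q)+t,\,D_pc(p_0,q)\big)$ is locally a smooth function of the hyperplane $\Pi(q,t)$. This jet is a local diffeomorphism in $(q,t)$. Hence $\Pi$ is a local diffeomorphism into the dual projective space. So $E_\gamma$ fixes an open set of hyperplanes and is the identity. Thus $\Phi$ descends to $M\times\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The equivalence of (a), (b) and (c) follows from \eqref{eq:identity} and Proposition~\ref{prop:growth}.

\smallskip\noindent\emph{(c)$\Rightarrow$(d).}
Let $\Phi$ be given by Lemma~\ref{lem:straight}. Translations in $z$ permute the hypersurfaces $H_{q,t}$. Hence $\Phi(p,z+t)=E_t\Phi(p,z)$ for unique projective transformations $E_t$. These form a one-parameter group. It is continuous, as one sees by evaluating it on a projective frame in the image of $\Phi$. So $E_t=[e^{tA}]$ with $A$ trace-free.

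Let $F(p)$ span the line $\Phi(p,0)$, and let $F'(q)$ define the hyperplane containing $\Phi(H_{q,0})$. Since $\Phi(p,z)=[e^{zA}F(p)]$, the first relation in \eqref{eq:implicit} holds. The second holds because $\partial_z$ is transverse to $H_{q,0}$. To make $F$ and $F'$ globally defined and smooth, fix $(p_0,q_0)$ and $F'(q_0)$. Then scale $F(p)$ and $F'(q)$ so that the second expression in \eqref{eq:implicit} equals $1$ on $M\times\{q_0\}$ and on $\{p_0\}\times M'$.

\smallskip\noindent\emph{(d)$\Rightarrow$(c), and formula \eqref{eq:scalA}.}
Fix $p$, write $F_k=\partial F/\partial\xi^k$, and define a covector depending on $q$ by
\[
\ell(v)=\frac{\langle F',e^{cA}v\rangle}{\langle F',Ae^{cA}F\rangle}.
\]
From \eqref{eq:implicit} and its first derivative in $\xi$,
\[
\ell(F)=0,\qquad\ell(AF)=1,\qquad\ell(F_k)=-\zeta_k.
\]
As $q$ varies, $\zeta$ fills an open set. Also $F\ne0$. It follows that $F,AF,F_1,\dots,F_n$ are linearly independent. If $\varepsilon^0,\varepsilon,\varepsilon^1,\dots,\varepsilon^n$ is the dual basis, then
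\begin{equation}\label{eq:ell}
\ell=\varepsilon-\zeta_k\varepsilon^k .
\end{equation}
Differentiating the first relation of \eqref{eq:implicit} twice in $\xi$ gives
\[
Q(X,X)=-\ell\big(X^iX^jF_{ij}+2\zeta(X)X^jAF_j+\zeta(X)^2A^2F\big).
\]
Two derivatives in $\zeta$, using \eqref{eq:ell}, now yield $\fS(X,\theta)=\theta(X)\theta(PX)$ with
\[
P_j^k=2\,\ell(A^2F)\,\delta_j^k-4\,\varepsilon^k\big(A(F_j+\zeta_jAF)\big).
\]
This proves (c). The basis $(F,\,AF,\,F_j+\zeta_jAF)$ has dual basis $(\varepsilon^0,\ell,\varepsilon^j)$, so
\[
0=\tr A=\ell(A^2F)+\varepsilon^j\big(A(F_j+\zeta_jAF)\big).
\]
Therefore $\tr P=2(n+2)\,\ell(A^2F)$, and \eqref{eq:trP} gives \eqref{eq:scalA}.

\smallskip\noindent\emph{Uniqueness of $A$.}
The linear independence just proved shows that $(p,z)\mapsto[e^{zA}F(p)]$ is a local diffeomorphism. By \eqref{eq:implicit} it is a straightening. Two straightenings differ by a projective transformation, which conjugates the corresponding one-parameter groups and hence their trace-free generators.

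\smallskip\noindent\emph{Existence.}
A non-zero trace-free $A$ is not scalar. So there is a basis $v,Av,v_1,\dots,v_n$ of $\R^{n+2}$, with dual basis $v^0,v^*,v^1,\dots,v^n$. Put $F(p)=v+p^iv_i$ and $F'(q)=v^*+q_iv^i$. By the implicit function theorem, \eqref{eq:implicit} defines a function $c$ near the origin with $c(0,0)=0$. It satisfies $c(\cdot,0)=c(0,\cdot)=0$, and its matrix of mixed second derivatives at the origin is $-I$.
\end{proof}

\subsection{Constant scalar curvature}

When $n=2$, condition (f) of Theorem~\ref{thm:converse} says that every graph has constant scalar curvature. The following result identifies these costs in every dimension.

\begin{corollary}\label{cor:scalar}
Every graph has constant scalar curvature if and only if $c$ satisfies \eqref{eq:implicit} with a trace-free matrix $A$ such that $A^2-kA$ is scalar for some $k\in\R$. In that case $\Scal_G=-(n-1)(n+2)k$ for all $G$.
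\end{corollary}

\begin{proof}
Sufficiency and the value of $\Scal_G$ follow from \eqref{eq:scalA}. For necessity, write \eqref{eq:scal} as $\Scal_G=\rho(x,g)$. Take a graph through $x$ with any prescribed metric $g$. Add $\frac16(\theta_i\xi^i)^3$ to its potential, in coordinates centered at $p$. By Lemma~\ref{lem:exist}(i), this gives another graph through $x$ with the same tangent space. By \eqref{eq:structure}, $\partial_lg_{ij}$ changes at $x$ by $-\theta_i\theta_j\theta_l$. Both graphs have constant scalar curvature, so
\[
\frac{\partial\rho}{\partial g_{ij}}\,\theta_i\theta_j\theta_l=0\quad\text{for all }\theta.
\]
Thus $\rho$ does not depend on $g$, and Theorem~\ref{thm:flat} applies. Moreover, $d\rho$ vanishes on the tangent spaces of all graphs, and these span $T_x(M\times M')$. So $\rho$ is constant, say $\rho=-(n-1)(n+2)k$.

By \eqref{eq:scalA}, $\ell\big((A^2-kA)F(p)\big)=0$ for all $q$. By \eqref{eq:ell}, the covectors $\ell$ span the annihilator of $F(p)$. So $F(p)$ is an eigenvector of $A^2-kA$, and so is each $e^{zA}F(p)$. These vectors represent an open subset of $\RP^{n+1}$. Hence $A^2-kA$ is scalar.
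\end{proof}

Example~\ref{ex:two} is the case $A=\frac12\diag(1,1,-1,-1)$, for which $k=0$.

\section{Conclusion}

The statistical manifolds generated by a cost determine its pseudo-Riemannian curvature, and the basic curvature conditions of optimal transport can be read from them. At a given point, a lower bound on their scalar curvatures is condition (A3w), linear growth in the distortion is (A3s), and a two-sided bound is MTW-flatness. Constant sectional curvature of all graphs singles out the quadratic and logarithmic costs.

We have assumed throughout that the cost is smooth and non-degenerate, and that the graphs are smooth. Formula \eqref{eq:curv} involves only the first derivative of the transport map, so it would be natural to look for a version of Theorem~\ref{thm:main} for non-smooth maps. Two other problems raised in \cite{WY} are not addressed here: the extension to entropically regularized transport, and the canonical choice of a cost for a given statistical manifold. For the latter, Lemma~\ref{lem:curv} shows that the first datum to be chosen is the totally symmetric part of $K_G$.

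\end{document}
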